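\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dx}{\,\mathrm{d}}

\begin{document}

\title{Does Completeness Help? Minimax Rates in Nonidentified Nonparametric IV Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax $L_2$ risk for the minimum-norm solution of a nonparametric instrumental variable regression when the joint density of the regressor and the instrument has smoothness $s$ and the solution satisfies a source condition of order $\beta$. The upper and lower bounds agree up to constants for all $\beta,s>0$ and in all dimensions. The minimax rate is the slowest of four rates, three of which arise because the operator is unknown. For every parameter value it is polynomially faster than the bound of Babii and Florens, which settles the $L_2$ case of their optimality question. Imposing completeness does not change the rate.
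\end{abstract}

\noindent{\footnotesize\textbf{Keywords}: nonparametric IV, nonidentified models, minimax rates, source condition, many weak instruments, spectral regularization.}

\section{Introduction}
Nonparametric instrumental variable (IV) regression leads to an integral equation
\[
K\varphi=r,
\]
in which both $K$ and $r$ have to be estimated. The structural function $\varphi$ is identified if $K$ is one-to-one, which is the completeness condition. Without this condition, the data determine only the projection $\varphi_1$ of $\varphi$ on $\mathcal N(K)^\perp$, known as the best approximation.

Babii and Florens (2017), henceforth BF, extend the work of Florens, Johannes, and Van Bellegem (2011) on the convergence of regularized estimators to $\varphi_1$. Their main risk bound, Theorem 3.1, assumes the source condition $\varphi_1=(K^*K)^{\beta/2}\psi$ with $\beta\le2$. For the Tikhonov estimator with parameter $\alpha$, it reads
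\begin{equation}\label{eq:BF}
\E\|\hat\varphi-\varphi_1\|^2\lesssim \frac{\delta_n}{\alpha}+\rho_n\alpha^{(\beta\wedge1)-1}+\alpha^\beta,
\end{equation}
where $\delta_n$ bounds $\E\|\hat r-\hat K\varphi_1\|^2$ and $\rho_n$ bounds $\E\|\hat K-K\|^2$. BF apply \eqref{eq:BF} to IV regression with a H\"older density and ask whether the resulting rate is minimax optimal.

The best $\alpha$ in \eqref{eq:BF} gives $\delta_n^{\beta/(\beta+1)}+\rho_n^{\beta\wedge1}$. This cannot be improved if only the sizes of the two errors are known.\footnote{Take a unit vector $h$ and orthonormal $e,e'$. Each of the following pairs of models is compatible with a single $(\hat K,\hat r)$. (i) $K=\hat K=\sigma h\otimes e$, $\varphi_1=\pm\sigma^\beta e$, $\hat r=0$, with $\sigma^{2\beta+2}=\delta_n$. (ii) $K=\sigma h\otimes x$, $\varphi_1=\sigma^\beta x$ for $x\in\{e,e'\}$, $\hat K=\sigma h\otimes(e+e')$, $\hat r=\sigma^{\beta+1}h$, with $\sigma^2=\rho_n$. (iii) $K=h\otimes(e\pm\sigma e')$, $\varphi_1=e\pm\sigma e'$, $\hat K=h\otimes e$, $\hat r=h$, with $\sigma^2=\rho_n$.} A better bound must therefore use the way in which the errors are generated. In this paper we obtain such a bound for every $\beta>0$ and prove that it is optimal. The estimator first learns the directions in which $K$ is strong, then constructs instruments for them, and finally solves the resulting moment equations.

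\paragraph{Contribution and related literature.}
Our first contribution is the minimax rate itself. Hall and Horowitz (2005), Chen and Reiss (2011), Chen and Christensen (2018), and Meunier et al.\ (2024) obtain optimal rates for IV regression under eigenvalue or link conditions; see also Baquet and Van Bever (2026). The lower bounds in the first four papers are driven by the noise in the outcome and correspond to the first of our four rates. Hoffmann and Reiss (2008) and Johannes and Schwarz (2013) allow for a noisy operator, but measure the regularity of the solution in a known basis. In the class of BF, the basis and the null space are both unknown. For source conditions of this kind, Bennett et al.\ (2023), Ghassami, Robins, and Rotnitzky (2025), Tan and Syrgkanis (2026), and Shen et al.\ (2026) give upper bounds in terms of critical radii or first-stage errors. We are not aware of earlier matching upper and lower bounds over this class.

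Second, we show that many weak instruments arise within this fixed nonparametric class and can determine its minimax rate. Multiplying first-stage estimates from independent samples is the idea of split-sample IV (Angrist and Krueger, 1995). Bibaut, Kallus, and Lal (2024) and van der Laan, Kallus, and Bibaut (2025) use it in nonparametric models with discrete instruments. To reach the optimal rate, we add a convex program that decides which frequencies of the instrument to use for which directions of $\varphi_1$.

Third, we show that learning $\mathcal N(K)^\perp$ has a cost that no source condition removes. This part is related to the singular subspace bounds of Cai and Zhang (2018). Our truncation of the operator is modeled on the hyperbolic truncation of Robins et al.\ (2008), and the subspace argument follows Davis and Kahan (1970). The lower bounds use mixtures over random signs, as in Robins et al.\ (2009), with a divergence bound that does not restrict the number of observations per cell.

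Section~\ref{sec:id} describes the model. Section~\ref{sec:risk} defines the estimator and bounds its risk. Section~\ref{sec:minimax} gives the minimax rate, and Section~\ref{sec:concl} concludes. The proofs are in the Appendix.

\section{Identification}\label{sec:id}
We observe an i.i.d.\ sample of $(Y,Z,W)\in\mathbf R\times[0,1]^p\times[0,1]^q$ such that
\[
Y=\varphi(Z)+U,\qquad \E[U|W]=0,\qquad \varphi\in L_2([0,1]^p).
\]
Let $f$ be the density of $(Z,W)$ and $f_W$ that of $W$. Then
\[
r(w):=\E[Y|W=w]f_W(w)=\int\varphi(z)f(z,w)\dx z=:(K\varphi)(w),
\]
where $K:L_2([0,1]^p)\to L_2([0,1]^q)$. We write $A=K^*K$ and use $\|\cdot\|$ for both the $L_2$ norm and the operator norm. The Hilbert--Schmidt norm is $\|\cdot\|_\HS$.

With $\bar s=\lfloor s\rfloor+1$ and $\Delta_h$ the difference operator, smoothness is measured by
\[
\|f\|_s=\|f\|_\infty+\sup_{h\ne0}|h|^{-s}\|\Delta_h^{\bar s}f\|_\infty .
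\]
This is equivalent to the H\"older norm for noninteger $s$, and it is the Zygmund norm for integer $s$. Fix $\beta,s>0$ and $C\ge2$.

\begin{assumption}\label{as:main}
(i) $\|f\|_s\le C$; (ii) $\varphi_1=A^{\beta/2}\psi$ with $\|\psi\|^2\le C$; and (iii) $\E Y^2\le C$.
\end{assumption}

Let $\F$ be the class of distributions satisfying Assumption~\ref{as:main}. These are the conditions under which BF verify their rates for IV regression.\footnote{BF also bound $\|\varphi-\varphi_1\|$. This restriction does not matter here: our upper bound does not use it, and our lower bound has $\varphi=\varphi_1$.} It is also common to bound the conditional second moment, so we let $\F_c\subset\F$ be the subclass on which $\E[Y^2|W]\le C$ a.s. Put
\[
a=\frac{p}{2s},\qquad b=\frac{q}{2s},\qquad d=a\wedge b,\qquad
d_*=\begin{cases}b&\text{for the class }\F,\\ d&\text{for the class }\F_c.\end{cases}
\]
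The constants in $\lesssim$ and $\asymp$ depend only on $(p,q,s,\beta,C)$.

In their Section 3.3.2, BF use kernel estimators with bandwidth $h$, for which $\delta_n=(nh^q)^{-1}+h^{2s}$ and $\rho_n=(nh^{p+q})^{-1}+h^{2s}$. Minimizing \eqref{eq:BF} over $\alpha$ and $h$ gives $n^{-\gamma_{\rm BF}}$, where
\begin{equation}\label{eq:gBF}
\frac1{\gamma_{\rm BF}}=\max\left\{\Big(1+\frac1\beta\Big)(1+b),\ \frac1{\beta\wedge1}+\Big(1+\frac1\beta\Big)(a+b)\right\}.
\end{equation}
For $\beta>2$, their results on other regularization schemes give the same order in probability.

\section{Nonasymptotic Risk Bounds}\label{sec:risk}
\subsection{Estimator}
We split the data into four subsamples. For notational convenience each has size $n$, which does not affect the rates.

Let $P_j$ and $Q_j$ be the orthogonal projections, in $L_2([0,1]^p)$ and $L_2([0,1]^q)$ respectively, on the piecewise polynomials of degree less than $\bar s$ on dyadic cubes of side $2^{-j}$. We use the same symbol for a projection and its kernel. Put
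\[
t_j=2^{-2sj},\qquad \nu=n^{-1/(1+a)},\qquad \theta=\nu\vee n^{-2/(2+a+b)},\qquad \tau_j=\theta/t_j,
\]
and let $J$ be the largest integer with $t_J\ge\theta$. The instrument space is divided into blocks:
\begin{itemize}
\item if $p<q$, then $\J=\{0,\dots,J\}$ and $D_j=Q_j-Q_{j-1}$, with $Q_{-1}=0$;
\item if $p\ge q$, then $\J=\{J\}$ and $D_J=Q_J$.
\end{itemize}
With $\lambda=(p+q)/(2p)$ and $\kappa=1\wedge(|b-a|/4)$, define
\[
u_j=\nu\vee\theta\tau_j^{\lambda},\qquad \zeta_j=\nu+\theta\tau_j^\kappa,\qquad j\in\J.
\]
Let $\bar P_j=P_i$, where $i$ is the largest integer with $t_i\ge u_j$. Thus finer blocks in $W$ are paired with coarser projections in $Z$. From subsample $g\in\{1,2,3\}$ we compute
\[
\hat K_{gj}\phi=\frac1n\sum_{i=1}^nD_j(\cdot,W_{gi})\,(\bar P_j\phi)(Z_{gi}).
\]

The estimator depends on two constants $C_1$ and $L$ and on a regularization parameter $\alpha\ge L\theta$. Write $\alpha_0=\alpha/L$.

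\medskip\noindent\emph{Step 1: directions.} Let
\[
\hat A_j=\tfrac12\big(\hat K_{1j}^*\hat K_{2j}+\hat K_{2j}^*\hat K_{1j}\big),\qquad \hat A=\sum_{j\in\J}\hat A_j .
\]
Let $V$ be the span of the eigenvectors of $\hat A$ with eigenvalues above $\alpha$, and let $\Pi_V$ be the orthogonal projection on $V$. We equip $V$ with the norm $\|v\|_V^2=\langle\hat Av,v\rangle$, so that $\|v\|_V^2\ge\alpha\|v\|^2$.

\medskip\noindent\emph{Step 2: instruments.} We choose operators $0\le T_j\le I$ on $V$. If $p\ge q$, take $T_J=I$. If $p<q$, take $T_j=0$ when $t_j<\alpha_0$, and let the remaining $T_j$ solve
\begin{equation}\label{eq:program}
\min\sum_j2^{jq}\|T_j\|_\HS^2\quad\text{subject to}\quad\sum_j(I-T_j)H_j(I-T_j)\le\alpha_0I .
\end{equation}
Here the sums run over $t_j\ge\alpha_0$, and $H_j$ is the positive part of the operator $\Pi_V\hat A_j-C_1\zeta_jI$ on $V$. The program keeps as few high-frequency instruments as possible while losing little first-stage strength in any direction. For a $\|\cdot\|_V$-orthonormal basis $(v_k)$ of $V$, put
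\[
B=\sum_{j\in\J}\hat K_{3j}T_j,\qquad \eta(w)=\sum_k(Bv_k)(w)\,v_k\in V.
\]

\noindent\emph{Step 3: moment equations.} We run a Robbins--Monro (1951) recursion on the fourth subsample. Starting from $\phi^{(1)}=0$, let
\[
\phi^{(i+1)}=\mathrm{Proj}\Big[\phi^{(i)}+\frac{12}{i+1}\,\eta(W_{4i})\big(Y_{4i}-\phi^{(i)}(Z_{4i})\big)\Big],\qquad \hat\varphi=\phi^{(n+1)},
\]
where Proj is the $\|\cdot\|_V$-projection on $\{v\in V:\|v\|\le C^{\beta+1}\}$. Note that $\|\varphi_1\|\le C^{\beta+1}$.

\subsection{Hilbert Space Risk}
Define
\[
\Xi(\alpha)=\begin{cases}\alpha^{-\max\{b,\,(b+d)/(1+d)\}},&b\ne1,\\ \alpha^{-1}\log(e/\alpha),&b=1,\end{cases}
\qquad \gamma_3=\frac{\beta\wedge1}{1+a},\qquad \gamma_4=\frac{2(\beta\wedge2)}{2+a+b}.
\]

\begin{theorem}\label{thm:upper}
There are constants $C_1$ and $L$, depending only on $(p,q,s,C)$, such that for all $\beta>0$ and $\alpha\in[L\theta,1]$, uniformly over $\F$ or over $\F_c$,
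\[
\E\|\hat\varphi-\varphi_1\|^2\lesssim\frac{\alpha^{-d_*/(1+d_*)}}{n\alpha}+\frac{\Xi(\alpha)}{n^2\alpha^2}+n^{-\gamma_3}+n^{-\gamma_4}+\alpha^\beta .
\]
\end{theorem}

The five terms are, in order:
\begin{itemize}
\item the variance that would be present for a known $K$;
\item the additional variance from estimating many weak instruments;
\item the first-order error in estimating $\mathcal N(K)^\perp$;
\item the second-order error in estimating $\mathcal N(K)^\perp$, which matters only if $q>p$;
\item the regularization bias.
\end{itemize}
In contrast to \eqref{eq:BF}, no smoothing bias is divided by $\alpha$, and the error $\|\hat K-K\|$ does not appear. Indeed, $\hat K_{gj}$ need not be consistent in operator norm.

\section{Minimax Rates}\label{sec:minimax}
Balancing the bias with each of the two variances gives the exponents
\[
\gamma_1=\frac{\beta}{\beta+1+d_*/(1+d_*)},\qquad \gamma_2=\frac{2\beta}{\beta+2+\max\{b,(b+d)/(1+d)\}} .
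\]
Let $\tilde n=n/\sqrt{\log n}$ if $q=2s$ and $\tilde n=n$ otherwise, and put
\[
\varepsilon_n^2=\max\{n^{-\gamma_1},\ \tilde n^{-\gamma_2},\ n^{-\gamma_3},\ n^{-\gamma_4}\}.
\]

\begin{theorem}\label{thm:minimax}
Let $\mathcal G$ be $\F$ or $\F_c$. For all $\beta,s>0$, all $p,q\ge1$, and all sufficiently large $n$,
\[
\inf_{\tilde\varphi}\ \sup_{\mathcal G}\ \E\|\tilde\varphi-\varphi_1\|^2\asymp\varepsilon_n^2,
\]
where the infimum is over all estimators. The rate is attained by $\hat\varphi$ with $\alpha=L\varepsilon_n^{2/\beta}$. The same rate holds on the subclass of $\mathcal G$ on which $K$ is one-to-one.
\end{theorem}

By the last statement, completeness ensures that $\varphi_1=\varphi$ but does not make estimation faster. As $\beta\to\infty$, the exponent tends to $\min\{1/(1+a),\,4/(2+a+b)\}<1$. Thus no source condition brings the rate close to $n^{-1}$.

\begin{corollary}\label{cor:BF}
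For all parameter values, $\gamma:=\min_i\gamma_i>\gamma_{\rm BF}$. Hence the $L_2$ rate of BF is not minimax optimal over $\F$ or over $\F_c$.
\end{corollary}

Table~\ref{tab} shows that each of the four rates can be the binding one.

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
\toprule
$(p,q,s)$&$\gamma_{\rm BF}$&minimax exponent $\gamma$\\
\midrule
$(1,1,2)$&$2/5$&$\gamma_1=5/11$\\
$(1,8,1)$&$1/10$&$\gamma_2=2/7$\\
$(4,1,1)$&$1/6$&$\gamma_3=1/3$\\
$(4,8,1)$&$1/13$&$\gamma_4=1/4$\\
\bottomrule
\end{tabular}
\caption{Exponents of the squared $L_2$ risk for $\beta=1$. The entries apply to both classes.}\label{tab}
\end{table}

\section{Conclusions}\label{sec:concl}
We have found the minimax $L_2$ rate for the best approximation in nonparametric IV regression under a smooth density and a source condition. Not knowing the operator affects this rate through the instruments and through the identified subspace, whereas the failure of completeness does not affect it.

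Three questions remain. BF also ask about the uniform norm, which we do not treat. Our estimator uses $s$, $\beta$, and $C$, and we have not studied adaptation. Finally, Corollary~\ref{cor:BF} concerns the bound of BF; we do not prove a lower bound specific to the Tikhonov estimator.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Angrist, J. and A. Krueger (1995). Split-sample instrumental variables estimates of the return to schooling. \emph{J. Bus. Econom. Statist.} 13.

Babii, A. and J.-P. Florens (2017). Is completeness necessary? Estimation in nonidentified linear models. arXiv:1709.03473, revised version.

Bandeira, A., M. Boedihardjo, and R. van Handel (2023). Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234.

Baquet, G. and G. Van Bever (2026). Nonparametric instrumental kernel regression: the well- and misspecified setting under general link conditions. arXiv:2611.21391.

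Bennett, A., N. Kallus, X. Mao, W. Newey, V. Syrgkanis, and M. Uehara (2023). Source condition double robust inference on functionals of inverse problems. arXiv:2307.13793.

Bibaut, A., N. Kallus, and A. Lal (2024). Nonparametric jackknife instrumental variable estimation and confounding robust surrogate indices. arXiv:2406.14140.

Brailovskaya, T. and R. van Handel (2024). Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34; arXiv:2201.05142.

Cai, T. and A. Zhang (2018). Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. \emph{Ann. Statist.} 46.

Chen, X. and T. Christensen (2018). Optimal sup-norm rates and uniform inference on nonlinear functionals of nonparametric IV regression. \emph{Quant. Econ.} 9.

Chen, X. and M. Reiss (2011). On rate optimality for ill-posed inverse problems in econometrics. \emph{Econometric Theory} 27.

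Davis, C. and W. Kahan (1970). The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7.

Florens, J.-P., J. Johannes, and S. Van Bellegem (2011). Identification and estimation by penalization in nonparametric instrumental regression. \emph{Econometric Theory} 27.

Ghassami, A., J. Robins, and A. Rotnitzky (2025). Debiased ill-posed regression. arXiv:2505.20787.

Hall, P. and J. Horowitz (2005). Nonparametric methods for inference in the presence of instrumental variables. \emph{Ann. Statist.} 33.

Hoffmann, M. and M. Reiss (2008). Nonlinear estimation for linear inverse problems with error in the operator. \emph{Ann. Statist.} 36.

Johannes, J. and M. Schwarz (2013). Adaptive Gaussian inverse regression with partially unknown operator. arXiv:1204.1226.

Meunier, D., Z. Li, T. Christensen, and A. Gretton (2024). Nonparametric instrumental regression via kernel methods is minimax optimal. arXiv:2411.19653.

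Robbins, H. and S. Monro (1951). A stochastic approximation method. \emph{Ann. Math. Statist.} 22.

Robins, J., L. Li, E. Tchetgen Tchetgen, and A. van der Vaart (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2.

Robins, J., E. Tchetgen Tchetgen, L. Li, and A. van der Vaart (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3.

Shen, Z., N. Kallus, D. Meunier, H. Zenati, A. Gretton, and A. Bibaut (2026). Nonparametric instrumental variable analysis without structural equations. arXiv:2604.24660.

Tan, J. and V. Syrgkanis (2026). Adaptive estimation and inference in conditional moment models via the discrepancy principle. arXiv:2603.01337.

van der Laan, L., N. Kallus, and A. Bibaut (2025). Nonparametric instrumental variable inference with many weak instruments. arXiv:2505.07729.

Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press.
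\par}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\begin{center}{\Large\textbf{APPENDIX}}\end{center}

Throughout, $n$ is large and $M=\alpha^{-d/(1+d)}$. Summing geometric series gives
\begin{equation}\label{eq:Xi}
\sum_{t_j\ge\alpha}t_j^{-b}\Big(M\wedge\frac{t_j}\alpha\Big)\lesssim\Xi(\alpha),\qquad
\sum_{\alpha\le t_j\le M\alpha}\frac{t_j^{1-b}}{\alpha}\asymp\Xi(\alpha),
\end{equation}
where the second relation holds for small $\alpha$. When $b=1$, the terms of the second sum are all equal, which produces the logarithm.

\section{Proof of the Risk Bound}
We have $P_j(z,z)\lesssim t_j^{-a}$ and $Q_j(w,w)\lesssim t_j^{-b}$, and both projections are bounded on $L_\infty$ uniformly in $j$. By Whitney's inequality, on each dyadic cube of side $2^{-j}$ the sections of $f$ are within $O(2^{-js})$ of a polynomial of degree less than $\bar s$. Therefore
\begin{equation}\label{eq:approx}
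\|K(I-P_j)\|_\HS^2+\|(I-Q_j)K\|_\HS^2\lesssim t_j,\qquad \|(I-Q_j)Kx\|_\infty\lesssim\sqrt{t_j}\,\|x\|.
\end{equation}
For $j\in\J$, put
\[
K_j=D_jK,\qquad R_j=K_j(I-\bar P_j),\qquad E_{gj}=\hat K_{gj}-K_j\bar P_j ,
\]
and let $\Pi_j$ be the projection on the range of $K_j\bar P_j$. Then $\E E_{gj}=0$ and $\|R_j\|_\HS^2\lesssim u_j$. If $p<q$, we also have $\|K_j\|_\HS^2\lesssim t_j$.

The ranks of $\bar P_j$ and $Q_j$ are $k_j\asymp u_j^{-a}$ and $l_j\asymp t_j^{-b}$. They satisfy
\begin{equation}\label{eq:tuning}
\theta^{-a}\lesssim k_j\lesssim n\nu,\qquad \sqrt{k_jl_j}\lesssim n\theta\tau_j^\kappa,\qquad u_j\le\zeta_j,\qquad \sum_{j\in\J}\zeta_j\lesssim\theta .
\end{equation}
If $p\ge q$, this follows from $\theta=\nu$, $\tau_J\asymp1$, and $\nu^{-b}\le\nu^{-a}=n\nu$. If $p<q$, it follows from $\lambda>1$, $J\nu\lesssim\theta$, and
\[
k_jl_j\lesssim\theta^{-a-b}\tau_j^{b-a\lambda}=n^2\theta^2\tau_j^{(b-a)/2}.
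\]
Define $\omega_j=\sqrt{k_j/n}+\sqrt{k_jl_j}\,(\log n)^2/n$. Since $\theta$ is a negative power of $n$, \eqref{eq:tuning} gives $\omega_j^2\lesssim\zeta_j$.

\begin{lemma}\label{lem:noise}
There is an event $\Omega$ of probability $1-O(1/n)$ on which, for all $j\in\J$ and $g\in\{1,2,3\}$,
\[
\|\Pi_jE_{gj}\|\lesssim\omega_j,\qquad \|R_j^*E_{gj}\|\lesssim\zeta_j,\qquad \|E_{1j}^*E_{2j}\|\lesssim\zeta_j .
\]
\end{lemma}

\begin{proof}
We use the following inequality. Let $X=\sum_iX_i$ be a sum of independent centered $D\times D$ matrices with $\|X_i\|\le R$. Put $\sigma^2=\|\E XX^*\|\vee\|\E X^*X\|$ and $v^2=\sup_{\|T\|_\HS\le1}\E(\tr T^*X)^2$. Then, for a universal constant $c_0$ and all $x\ge1\vee\log 2D$,
\[
\Pr\big(\|X\|>c_0(\sigma+vx^{3/2}+Rx^2)\big)\le2De^{-x}.
\]
This is Corollary 2.7 of Brailovskaya and van Handel (2024) combined with Corollary 2.2 of Bandeira, Boedihardjo, and van Handel (2023). Both are applied to the self-adjoint dilation of $X$, and their mixed terms are split by Young's inequality. Rectangular matrices are padded with zeros.

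Fix $j$ and write $k,l,\omega$ for $k_j,l_j,\omega_j$. For a nonrandom operator $G$ on the range of $D_j$, the operator $GE_{gj}$ is the centered average of $GD_j(\cdot,W_{gi})\otimes\bar P_j(\cdot,Z_{gi})$. Since $f\le C$, second moments are bounded by Lebesgue integrals. Hence
\[
\sigma^2\lesssim\frac{\|G\|_\HS^2+k\|G\|^2}{n},\qquad v^2\lesssim\frac{\|G\|^2}{n},\qquad R\lesssim\frac{\sqrt k}{n}\sup_w\|GD_j(\cdot,w)\|.
\]
Take $x=10\log n$, and note that $k,l\lesssim n^2$ and $(\log n)^3\lesssim k$. With probability at least $1-n^{-4}$,
\begin{equation}\label{eq:G}
\|GE_{gj}\|\lesssim\frac{\|G\|_\HS+\sqrt k\,\|G\|}{\sqrt n}+\frac{\sqrt k(\log n)^2}{n}\sup_w\|GD_j(\cdot,w)\| .
\end{equation}
The supremum is always $O(\sqrt l\,\|G\|)$. The choice $G=\Pi_j$, which has rank at most $k$, gives the first claim. The choice $G=R_j^*$ gives the second, because $\sqrt{u_j}\,\omega\lesssim\zeta_j$.

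The choice $G=D_j$ gives $\|E_{1j}\|\lesssim\sqrt{(k+l)/n}$, since $k(\log n)^4\lesssim n$. Next, take an orthonormal basis of the range of $Q_j$ whose elements are supported on single cubes. Applying \eqref{eq:G} to $G=\langle\chi,\cdot\rangle$ shows that $\|E_{1j}^*\chi\|\lesssim\omega$ for every basis element $\chi$. The function $Q_j(\cdot,w)$ is a combination of $O(1)$ such elements with coefficients $O(\sqrt l)$. Thus
\[
\sup_w\|E_{1j}^*D_j(\cdot,w)\|=\sup_w\|E_{1j}^*Q_j(\cdot,w)\|\lesssim\sqrt l\,\omega .
\]
Now condition on the first subsample and apply \eqref{eq:G} with $g=2$ and $G=E_{1j}^*$. As $\|G\|_\HS\le\sqrt k\|G\|$,
\[
\|E_{1j}^*E_{2j}\|\lesssim\frac{\sqrt{k(k+l)}}{n}+\frac{\sqrt{kl}}{n}\,\omega(\log n)^2\lesssim\frac{k+\sqrt{kl}}n\lesssim\zeta_j .
\]
We have used \eqref{eq:G} $O(n^2\log n)$ times, so a union bound completes the proof.
\end{proof}

Write $N=I-\Pi_V$. The next lemma uses only the bounds for the first two subsamples.

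\begin{lemma}\label{lem:space}
If $C_1$ and $L$ are large enough, the following hold on $\Omega$.
\begin{enumerate}
\item[(i)] $\big|\langle\hat A_jx,x\rangle-\|K_jx\|^2\big|\le\frac12\|K_jx\|^2+C_1\zeta_j\|x\|^2$ for all $x$ and $j\in\J$.
\item[(ii)] $\frac13\|v\|_V^2\le\|Kv\|^2\le3\|v\|_V^2$ for $v\in V$. Moreover, $\|KN\|^2\le3\alpha$ and $\dim V\lesssim M$.
\item[(iii)] $\|N\varphi_1\|^2\lesssim\alpha^\beta+\nu^{\beta\wedge1}+\theta^{\beta\wedge2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S_j=\frac12\Pi_j(E_{1j}+E_{2j})-R_j$. Then $S_j=D_jS_j$ and $\|S_j\|\lesssim\omega_j+\sqrt{u_j}\lesssim\sqrt{\zeta_j}$. Expanding $\hat K_{gj}=K_j-R_j+E_{gj}$ and using Lemma~\ref{lem:noise}, we find
\[
\hat A_j-K_j^*K_j=K_j^*S_j+S_j^*K_j+O(\zeta_j)
\]
in operator norm. This implies (i). Let $S=\sum_jS_j$. The ranges of the $S_j$ are orthogonal, so $\|S\|^2\lesssim\theta$. Summing over $j$ and using \eqref{eq:approx},
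\begin{equation}\label{eq:expansion}
\hat A-A=K^*S+S^*K+O(\theta).
\end{equation}

For large $L$, it follows that $\frac12A-\frac\alpha2I\le\hat A\le\frac32A+\frac\alpha2I$. Since $\hat A\ge\alpha I$ on $V$ and $\hat A\le\alpha I$ on $V^\perp$, we obtain the norm bounds in (ii), and also $\|\hat AN\|\le\alpha$.

To bound $\dim V$, choose $j$ with $t_j\asymp\alpha^{1/(1+d)}$. By \eqref{eq:approx}, one of the operators $KP_j$ and $Q_jK$ has rank $O(t_j^{-d})$ and squared Hilbert--Schmidt distance $O(t_j)$ from $K$. On the intersection of its null space with $V$, we have $\|Kv\|^2\ge\alpha\|v\|^2/3$. Hence $\dim V\lesssim t_j^{-d}+t_j/\alpha\asymp M$.

If $\beta\le1$, (iii) follows from $\|A^{\beta/2}x\|\le\|Kx\|^\beta\|x\|^{1-\beta}$, which gives $\|NA^{\beta/2}\|\le(3\alpha)^{\beta/2}$.

Let $\beta>1$ and $\bar\beta=\beta\wedge2$. Let $F$ be the spectral projection of $A$ for $[2\alpha,\infty)$, and put $X=NFA^{\beta/2}$ and $G=FA^{\beta/2-1}$. As $\|(I-F)A^{\beta/2}\|\le(2\alpha)^{\beta/2}$, it suffices to bound $X$. Since $N$ commutes with $\hat A$,
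\[
X=NAG=(\hat AN)\,X\,(FA^{-1})-N(\hat A-A)G .
\]
The first term on the right has norm at most $\|X\|/2$. By \eqref{eq:expansion}, therefore,
\begin{equation}\label{eq:X}
\|X\|\lesssim\|S^*KG\|+\|NK^*SG\|+\theta\|G\| .
\end{equation}

Put $\bar t_j=t_j$ if $p<q$ and $\bar t_J=1$ otherwise, so that $\|K_j\|^2\lesssim\bar t_j$. We claim that $\|K_jG\|\lesssim\bar t_j^{(\bar\beta-1)/2}$. For $\beta\ge2$ this holds because $\|G\|\lesssim1$. For $1<\beta<2$ and $y=K_j^*x$ with $\|x\|\le1$, H\"older's inequality in the eigenbasis of $A$ gives
\[
\|Gy\|\le\|FA^{-1/2}y\|^{2-\beta}\|y\|^{\beta-1}\lesssim\bar t_j^{(\beta-1)/2},
\]
because $\|FA^{-1/2}K^*\|\le1$. Next, we claim that
\begin{equation}\label{eq:sum}
\sum_{j\in\J}\|S_j\|\,\bar t_j^{(\bar\beta-1)/2}\lesssim\sqrt\nu+\theta^{\bar\beta/2}.
\end{equation}
For $p\ge q$ this is just $\|S_J\|^2\lesssim\theta=\nu$. For $p<q$, use
\[
\|S_j\|\lesssim\sqrt\nu+\sqrt\theta\,\tau_j^{\lambda/2}+\theta\tau_j^\kappa(\log n)^2,\qquad t_j\tau_j=\theta .
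\]
The first term contributes $O(\sqrt\nu)$, since $\bar\beta>1$. The second contributes $\theta^{\bar\beta/2}\sum_j\tau_j^{(\lambda-\bar\beta+1)/2}\lesssim\theta^{\bar\beta/2}$, since $\lambda>1$. The third contributes $O(\theta^{1+c}(\log n)^3)=O(\theta)$, where $c=\kappa\wedge\frac{\bar\beta-1}2>0$. This proves \eqref{eq:sum}.

The two claims bound $\|S^*KG\|\le\sum_j\|S_j\|\|K_jG\|$ by the right side of \eqref{eq:sum}. If $\beta\le2$, the other two terms of \eqref{eq:X} are $O(\alpha^{\beta/2})$, because $\|G\|\le\alpha^{\beta/2-1}$, $\|NK^*\|^2\le3\alpha$, and $\theta\le\alpha$. If $\beta>2$, they are $O(\sqrt\nu+\theta)$, because $\|G\|\lesssim1$ and $\|K^*S\|\le\sum_j\|K_j\|\|S_j\|$, to which \eqref{eq:sum} applies. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:select}
For any positive semidefinite $H_j$ on a space of dimension $m$, the value of \eqref{eq:program} over $0\le T_j\le I$ is at most $2\sum_j2^{jq}\min\{m,\ \tr H_j/\alpha_0\}$.
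\end{lemma}

\begin{proof}
Set $T_j=I$ for the indices with $\tr H_j\ge m\alpha_0$ and remove them from the problem. The remaining program is convex, and $T_j=I$ is strictly feasible. By Lagrange duality, its value is the supremum over $\Lambda\ge0$ of
\[
\min_{0\le T_j\le I}\ \sum_j2^{jq}\|T_j\|_\HS^2-\alpha_0\tr\Lambda+\sum_j\tr\big[\Lambda(I-T_j)H_j(I-T_j)\big].
\]
Given $\Lambda$, let $T_j$ be its spectral projection for the eigenvalues above $2\cdot2^{jq}/\alpha_0$. An eigenvalue $x$ of $\Lambda$ contributes $\sum_{j:\,2^{jq}<\alpha_0x/2}2^{jq}\le\alpha_0x$ to the first sum. That sum is therefore at most $\alpha_0\tr\Lambda$. Since $\|(I-T_j)\Lambda(I-T_j)\|\le2\cdot2^{jq}/\alpha_0$, the last sum is at most $2\sum_j2^{jq}\tr H_j/\alpha_0$.
\end{proof}

Define
\[
\mathcal V=\int\|\eta(w)\|_V^2\,\big(1+\E[Y^2|W=w]f_W(w)\big)\dx w .
\]

\begin{lemma}\label{lem:instr}
If $L$ is large enough, then on $\Omega$, for all $v\in V$,
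\[
\langle Bv,Kv\rangle\ge\tfrac16\|v\|_V^2,\qquad |\langle Bv,KN\varphi_1\rangle|\lesssim\sqrt\alpha\,\|v\|_V\|N\varphi_1\| .
\]
Moreover, $\E[\mathbf 1_\Omega\mathcal V]\lesssim\alpha^{-d_*/(1+d_*)}+\Xi(\alpha)/(n\alpha)$.
\end{lemma}

\begin{proof}
Write $B=\bar B+\tilde B$, where $\bar B=\sum_j(K_j-R_j)T_j$ and $\tilde B=\sum_jE_{3j}T_j$. In the next two displays the constants do not depend on $L$.

By Lemma~\ref{lem:space}(i), $\|K_jx\|^2\le2\langle H_jx,x\rangle+4C_1\zeta_j\|x\|^2$ for $x\in V$. If $p<q$, the blocks with $T_j$ set to zero satisfy $\sum_{t_j<\alpha_0}\|K_j\|^2\lesssim\alpha_0$. The constraint in \eqref{eq:program}, together with \eqref{eq:tuning} and $\theta\le\alpha_0$, therefore gives
\begin{equation}\label{eq:Bbar}
\|\bar Bv-Kv\|^2\le2\sum_j\big(\|K_j(I-T_j)v\|^2+\|R_jT_jv\|^2\big)+\|(I-Q_J)Kv\|^2\lesssim\alpha_0\|v\|^2 .
\end{equation}
For $p\ge q$ the same bound holds because $T_J=I$. For any $x\in L_2$, we have $K_jx=\Pi_j(K_j-R_j)x+R_jx$. Lemma~\ref{lem:noise} and the Cauchy--Schwarz inequality then give
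\[
|\langle\tilde Bv,Kx\rangle|\lesssim\|v\|\sum_j\big(\sqrt{\zeta_j}\,\|K_jx\|+\zeta_j\|x\|\big)\lesssim\|v\|\big(\sqrt\theta\,\|Kx\|+\theta\|x\|\big).
\]
Consequently,
\[
|\langle Bv-Kv,Kx\rangle|\le C_2\sqrt{\alpha_0}\,\|v\|\big(\|Kx\|+\sqrt{\alpha_0}\,\|x\|\big),
\]
with $C_2$ independent of $L$. By Lemma~\ref{lem:space}(ii), $\sqrt{\alpha_0}\|v\|\le\sqrt{3/L}\,\|Kv\|$. Taking $x=v$ and $L$ large yields $\langle Bv,Kv\rangle\ge\|Kv\|^2/2$, and hence the first claim. Taking $x=N\varphi_1$ and using $\|Kx\|\le\sqrt{3\alpha}\|x\|$ yields the second. From now on $L$ is fixed.

Split $\eta=\bar\eta+\tilde\eta$ according to $B=\bar B+\tilde B$. The weight in $\mathcal V$ has integral at most $1+C$, and on $\F_c$ it is bounded by $1+C^2$. By \eqref{eq:Bbar}, $\|\bar Bv\|\lesssim\|v\|_V$, so
\[
\int\|\bar\eta(w)\|_V^2\dx w=\sum_k\|\bar Bv_k\|^2\lesssim M .
\]
This bounds the contribution of $\bar\eta$ on $\F_c$. For $\F$, choose $i$ with $t_i\asymp\alpha^{1/(1+b)}$. The second bound in \eqref{eq:approx}, summed over the blocks above level $i$, gives $\|(I-Q_i)\bar Bv\|_\infty\lesssim\sqrt{t_i}\|v\|$. Also, $\|Q_i\bar Bv\|_\infty\lesssim t_i^{-b/2}\|v\|_V$. Hence
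\[
\sup_w\|\bar\eta(w)\|_V^2=\sup_{\|v\|_V\le1}\|\bar Bv\|_\infty^2\lesssim t_i^{-b}+t_i/\alpha\asymp\alpha^{-b/(1+b)} .
\]

For $\tilde\eta$, condition on the first two subsamples, and let $(e_k)$ be an $L_2$-orthonormal eigenbasis of $\hat A$ in $V$. The functions $D_j(w,\cdot)$, $j\in\J$, are orthogonal, and $f\le C$. Thus, for every $w$, the conditional expectation satisfies
\begin{align*}
\E\|\tilde\eta(w)\|_V^2&\le\frac1{n\alpha}\sum_k\E\Big(\sum_jD_j(w,W)\,(\bar P_jT_je_k)(Z)\Big)^2\\
&\le\frac{C}{n\alpha}\sum_jD_j(w,w)\|T_j\|_\HS^2\lesssim\frac1{n\alpha}\sum_jl_j\|T_j\|_\HS^2 .
\end{align*}
It remains to bound the last sum on the event that the bounds of Lemma~\ref{lem:noise} hold for the first two subsamples. If $p\ge q$, it is $l_J\dim V\lesssim n\alpha M$, and $M\le\alpha^{-d_*/(1+d_*)}$. If $p<q$, Lemma~\ref{lem:space}(i) and the monotonicity of eigenvalues give $\tr H_j\le\frac32\|K_j\|_\HS^2\lesssim t_j$. By Lemma~\ref{lem:select} and \eqref{eq:Xi}, the sum is then $O(\Xi(\alpha))$.
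\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on the first three subsamples and assume that $\Omega$ holds. Put $x_i=\phi^{(i)}-\Pi_V\varphi_1$. Since $r=K\varphi_1$, Lemma~\ref{lem:instr} gives, for a new observation $(Y,Z,W)$,
\begin{align*}
\E\big\langle\eta(W)(Y-\phi^{(i)}(Z)),x_i\big\rangle_V&=-\langle Bx_i,Kx_i\rangle+\langle Bx_i,KN\varphi_1\rangle\\
&\le-\tfrac1{12}\|x_i\|_V^2+O\big(\alpha\|N\varphi_1\|^2\big).
\end{align*}
Since $f\le C$ and $\|\phi^{(i)}\|\le C^{\beta+1}$, we also have $\E\|\eta(W)(Y-\phi^{(i)}(Z))\|_V^2\lesssim\mathcal V$. The map Proj is a contraction in $\|\cdot\|_V$ and fixes $\Pi_V\varphi_1$. Hence $m_i=\E\|x_i\|_V^2$ satisfies
\[
m_{i+1}\le\frac{i-1}{i+1}\,m_i+O\Big(\frac{\alpha\|N\varphi_1\|^2}{i+1}+\frac{\mathcal V}{(i+1)^2}\Big).
\]
Multiplying by $i(i+1)$ and summing over $i\le n$ gives $m_{n+1}\lesssim\alpha\|N\varphi_1\|^2+\mathcal V/n$.

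Now $\|\hat\varphi-\varphi_1\|^2\le\alpha^{-1}\|x_{n+1}\|_V^2+\|N\varphi_1\|^2$, and the loss is bounded on $\Omega^c$. Therefore
\[
\E\|\hat\varphi-\varphi_1\|^2\lesssim\E\Big[\mathbf 1_\Omega\Big(\|N\varphi_1\|^2+\frac{\mathcal V}{n\alpha}\Big)\Big]+\frac1n .
\]
The result follows from Lemmas~\ref{lem:space}(iii) and \ref{lem:instr}, because $\nu^{\beta\wedge1}+\theta^{\beta\wedge2}\asymp n^{-\gamma_3}+n^{-\gamma_4}\ge n^{-1}$.
\end{proof}

\section{Proofs of the Minimax Results}
Densities in this section are taken with respect to the uniform distribution of $(y,z,w)$ on $\{-1,1\}\times[0,1]^p\times[0,1]^q$. Of the earlier tuning notation we keep only $t_j$, $\nu$, $\theta$, and $M$. The following lemma shows how much information is lost when the instrument has an unknown shape.

\begin{lemma}\label{lem:mix}
Let $\chi_1,\dots,\chi_l$ be functions of $w$ with unit norm and disjoint supports, and put $h_\xi=l^{-1/2}\sum_i\xi_i\chi_i$ for $\xi\in\{-1,1\}^l$. Let $g,g'$ be functions of $(y,z)$ with mean zero such that $\|g\|\le\sigma$ and $\|g'\|\le\sigma'\le\sigma$. Put $g_\pm=g\pm g'$, and assume that $|h_\xi g_\pm|\le1/4$. Let $p_0$ be a density with values in $[1/2,2]$. Let $\mathbb P_\pm$ be the law of $n$ independent draws from $p_0+h_\xi g_\pm$, averaged over a uniform $\xi$. Then
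\[
\KL(\mathbb P_+,\mathbb P_-)\lesssim n\sigma'^2\min\{1,\ n\sigma^2/l\}.
\]
\end{lemma}

\begin{proof}
For fixed $\xi$, the $\chi^2$ divergence between the two densities is $O(\sigma'^2)$. Convexity gives the bound $O(n\sigma'^2)$, so we may assume that $n\sigma^2\le l$.

Put $a_i^\pm=l^{-1/2}\chi_ig_\pm/p_0$, so that $|a_i^\pm|\le1/2$. Because the supports are disjoint, the likelihood factorizes over $i$. Given the first $t<n$ observations $O_1,\dots,O_t$, the conditional mean of $\xi_i$ under $\mathbb P_\pm$ is
\[
m_i^\pm=\tanh\Lambda_i^\pm,\qquad \Lambda_i^\pm=\sum_{u\le t}\artanh a_i^\pm(O_u).
\]
The conditional density of the next observation is $p_0+l^{-1/2}\sum_im_i^\pm\chi_ig_\pm\ge1/4$. We have $m_i^+g_+-m_i^-g_-=2m_i^+g'+(m_i^+-m_i^-)g_-$, and $\tanh$ is a contraction. The divergence between the two conditional densities is thus at most a constant times
\begin{equation}\label{eq:step}
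\frac1l\sum_i\big[\sigma'^2(\Lambda_i^+)^2+\sigma^2(\Lambda_i^+-\Lambda_i^-)^2\big].
\end{equation}

Under $\mathbb P_+$ and given $\xi$, the observations are i.i.d., with density $p_0(1+\xi_ia_i^+)$ on the support of $\chi_i$. Under $p_0$, the variables $a_i^\pm$ have mean zero and second moment $O(\sigma^2/l)$, and $a_i^+-a_i^-$ has second moment $O(\sigma'^2/l)$. Let $\delta=\artanh a_i^+-\artanh a_i^-$. Then
\[
|\delta-(a_i^+-a_i^-)|\le\tfrac43|a_i^+-a_i^-|\,(|a_i^+|\vee|a_i^-|)^2 .
\]
By the Cauchy--Schwarz inequality, it follows that $\E\delta^2\lesssim\sigma'^2/l$ and $|\E\delta|\lesssim\sigma\sigma'/l$ under $\mathbb P_+$ given $\xi$. In the same way, the mean and the second moment of $\artanh a_i^+$ are both $O(\sigma^2/l)$. Since $n\sigma^2\le l$, we obtain
\[
\E(\Lambda_i^+)^2\lesssim n\sigma^2/l,\qquad \E(\Lambda_i^+-\Lambda_i^-)^2\lesssim n\sigma'^2/l .
\]
So \eqref{eq:step} has expectation $O(n\sigma^2\sigma'^2/l)$. The chain rule for the divergence completes the proof.
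\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Since $\varepsilon_n^2\ge\theta^\beta$, the choice $\alpha=L\varepsilon_n^{2/\beta}$ is admissible in Theorem~\ref{thm:upper}. It makes every term $O(\varepsilon_n^2)$, which proves the upper bound. The lower bound takes five steps.

\medskip\noindent\emph{Step 1: common construction.} Given a density $f$, a function $\varphi$, and a weight $v(w)\ge1$, let $r=K\varphi$. Draw $(y,Z,W)$ from the density
\[
f(z,w)+y\,r(w)/v(w),
\]
and put $Y=y\,v(W)$. Then $\E[Y|W]f_W=r$, so $\E[Y-\varphi(Z)|W]=0$. Except in Step 4, we take $v=1$, so that $Y^2=1$. In all cases $|f-1|+|r|$ will be uniformly small.

Take a compactly supported Daubechies wavelet with $\bar s$ continuous derivatives, and form its tensor powers. For every level $j$ above some fixed $j_0$, and for $j_0$ itself, this gives $k_j\asymp t_j^{-a}$ functions $\Psi_{ji}$ on $[0,1]^p$ and $l_j\asymp t_j^{-b}$ functions $\chi_{ji}$ on $[0,1]^q$. Each family is orthonormal and has mean zero, and the supports within a level are disjoint. The derivatives of order $k\le\bar s$ are $O(2^{jk}\sqrt{k_j})$ and $O(2^{jk}\sqrt{l_j})$, respectively.

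Suppose that $f=1+\sum_jf_j$, where the derivatives of $f_j$ of order $k\le\bar s$ are $O(c\,2^{j(k-s)})$. Then
\[
\|\Delta_h^{\bar s}f\|_\infty\lesssim c\sum_j2^{-js}\min\{1,(2^j|h|)^{\bar s}\}\lesssim c|h|^s .
\]
Thus $\|f\|_s\le3/2$ if the constant $c$ is small. Every $f$ below has this form.

We use Assouad's argument as follows. If $\KL(\mathbb P_+,\mathbb P_-)\le1/2$, the total variation distance is at most $1/2$. Every statistic $T$ then satisfies $\frac12\sum_\pm\E_\pm(T\mp\mu)^2\ge\mu^2/4$. We apply this to orthonormal coordinates of $\varphi$ that carry independent random signs, conditioning on the other signs, and add the bounds.

\medskip\noindent\emph{Step 2: the exponents $\gamma_1$ for $\F_c$ and $\gamma_2$.} Define $\alpha$ by $\alpha^\beta=n^{-\gamma_1}\vee\tilde n^{-\gamma_2}$, with $d_*=d$. Then
\begin{equation}\label{eq:balance}
\frac{M}{n\alpha}+\frac{\Xi(\alpha)}{n^2\alpha^2}\asymp\alpha^\beta .
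\end{equation}
We use the levels with $\alpha\le t_j\le M\alpha$, for which $t_j/\alpha\le t_j^{-d}$. Put $\sigma=c\sqrt\alpha$ and $m_j=\lceil ct_j/\alpha\rceil$, so that $m_j\lesssim c(k_j\wedge l_j)$.

Form $m_j$ disjoint groups of $\lfloor k_j/m_j\rfloor$ functions $\Psi_{ji}$, and let $e_{jx}$ be the normalized sum of group $x\le m_j$. Let $h_{jx}=l_j^{-1/2}\sum_i\xi_{jxi}\chi_{ji}$. With independent uniform signs $\xi_{jxi}$ and $\omega_{jx}$, define
\[
f=1+\sigma\sum_{j,x}e_{jx}(z)h_{jx}(w),\qquad \varphi=\sum_{j,x}\mu_j\omega_{jx}e_{jx},\qquad \mu_j^2=c'\Big(\frac1{n\alpha}+\frac{l_j}{n^2\alpha^2}\Big).
\]
The supports of the $e_{jx}$ within a level are disjoint. Hence level $j$ of $f$ has amplitude $O(\sigma\sqrt{m_j})=O(c2^{-js})$, as Step 1 requires. By \eqref{eq:Xi} and \eqref{eq:balance},
\[
\|\varphi\|^2=\sum_jm_j\mu_j^2\asymp c'\alpha^\beta,
\]
with constants that depend on $c$. Moreover, $r=\sigma\sum_{j,x}\mu_j\omega_{jx}h_{jx}$, and $\|r\|_\infty\lesssim\|\varphi\|\sum_j\sigma\sqrt{m_j}\to0$.

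The span of the $e_{jx}$ is invariant under $A$. On it, $A$ equals $\sigma^2$ times the Gram matrix of the $h_{jx}$, which is block diagonal. The smallest singular value of an $l\times m$ matrix of independent signs is at least $\sqrt l-C_0\sqrt m-t$ with probability at least $1-2e^{-c_0t^2}$, for universal $c_0,C_0>0$ (Vershynin, 2012, Theorem 5.39). So, for small $c$, the Gram matrix is at least $I/4$ with prior probability $1-o(1)$. On this event, $\varphi=\varphi_1=A^{\beta/2}\psi$ with $\|\psi\|\le(\sigma/2)^{-\beta}\|\varphi\|$. For small $c'$ we have $\|\psi\|\le1$, and the model belongs to $\F_c$.

Fix $(j,x)$, and condition on all signs other than $\omega_{jx}$ and $(\xi_{jxi})_i$. Lemma~\ref{lem:mix} applies with $g=\sigma e_{jx}(z)$ and $g'=\sigma\mu_jy$. It bounds the divergence between $\omega_{jx}=1$ and $\omega_{jx}=-1$ by a multiple of
\[
n\alpha\mu_j^2\min\{1,n\alpha/l_j\}\le2c'.
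\]
For small $c'$, the Bayes risk of every estimator is thus at least $\|\varphi\|^2/4$. The norm $\|\varphi\|$ does not depend on the signs, so we may project the estimator on the ball of this radius. The exceptional sign matrices then contribute $o(\|\varphi\|^2)$ to the Bayes risk. Hence the minimax risk over $\F_c$, and also over $\F$, is at least a multiple of $\alpha^\beta$.

\medskip\noindent\emph{Step 3: the exponents $\gamma_3$ and $\gamma_4$.} Let $e_0=\Psi_{j_01}$ and $h_0=\chi_{j_01}$. For a level $j$ specified below and independent uniform signs, put
\[
\sigma=c\sqrt{t_j},\qquad e_1=k_j^{-1/2}\sum_i\omega_i\Psi_{ji},\qquad h_1=l_j^{-1/2}\sum_i\xi_i\chi_{ji}.
\]
For a matrix $\Gamma=(\Gamma_{uu'})_{u,u'\in\{0,1\}}$, let
\[
f=1+\sum_{u,u'}\Gamma_{uu'}h_u(w)e_{u'}(z),\qquad \varphi=\vartheta_0e_0+\vartheta_1e_1 .
\]
Here $\vartheta$ is a leading eigenvector of $\Gamma^\top\Gamma$ with length $\|\Gamma\|^\beta$. Then $\varphi=A^{\beta/2}\psi$ with $\|\psi\|=1$, so the model belongs to $\F_c$. The function $r=\sum_u(\Gamma\vartheta)_uh_u$ does not depend on $\omega$. We consider three cases, in which $c$ is fixed and $\sigma\to0$:
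\[
\begin{array}{llll}
\text{(a)}&\Gamma=\begin{pmatrix}0&0\\0&\sigma\end{pmatrix},&t_j\asymp\theta,&|\vartheta_1|=\sigma^\beta;\\[12pt]
\text{(b)}&\Gamma=\begin{pmatrix}c&\sigma\\0&0\end{pmatrix},&t_j\asymp\nu,&|\vartheta_1|\asymp\sigma;\\[12pt]
\text{(c)}&\Gamma=\begin{pmatrix}c&0\\\sigma&\sigma\end{pmatrix},&t_j\asymp\theta,&|\vartheta_1|\asymp\sigma^2 .
\end{array}
\]
In case (b), changing one sign $\omega_i$ gives divergence $O(n\sigma^2/k_j)=O(c^2n\nu^{1+a})=O(c^2)$. In cases (a) and (c), we average over $\xi$ and use Lemma~\ref{lem:mix} with
\[
g'=\sigma k_j^{-1/2}\Psi_{ji},\qquad g=\Gamma_{10}e_0+\sigma e_1-\omega_ig'+(\Gamma\vartheta)_1y .
\]
Since $\|g\|\le4\sigma$, the divergence is at most a multiple of
\[
\min\Big\{\frac{n\sigma^2}{k_j},\frac{n^2\sigma^4}{k_jl_j}\Big\}\lesssim c^2\min\{n\theta^{1+a},\ n^2\theta^{2+a+b}\}=c^2 .
\]
The coordinates $\langle\varphi,\Psi_{ji}\rangle$ equal $\vartheta_1\omega_i/\sqrt{k_j}$. For small $c$, the risk is therefore at least $\vartheta_1^2/4$ in each case. This gives lower bounds of order $\theta^\beta$, $\nu$, and $\theta^2$. Their maximum is at least $n^{-\gamma_3}\vee n^{-\gamma_4}$.

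\medskip\noindent\emph{Step 4: the exponent $\gamma_1$ for $\F$.} Choose $j$ with $t_j^{(1+b)(1+\beta)+b}\asymp1/n$, and put $\chi=\chi_{j1}$ and $\sigma^2=c^2t_j^{1+b}$. Let
\[
f=1+\sigma e_0(z)\chi(w),\qquad \varphi=\pm\sigma^\beta e_0,\qquad v^2=1+\tfrac12l_j\mathbf 1_{\operatorname{supp}\chi}.
\]
The perturbation of $f$ has amplitude $O(c2^{-js})$, and $\|\psi\|=1$. The support of $\chi$ has measure at most $1/l_j$, so $\E Y^2\le3/2$. Both models thus belong to $\F$. Their divergence is at most a multiple of $n\sigma^{2\beta+2}/l_j\lesssim c^2$. The risk is therefore at least $\sigma^{2\beta}/4\asymp n^{-\gamma_1}$, with $d_*=b$.

\medskip\noindent\emph{Step 5: complete models.} Every operator $K$ above has finite rank. Let $K_\circ$ have kernel $f_\circ(z,w)=\sum_ic_i\tilde e_i(z)\tilde h_i(w)$. Here $(\tilde e_i)$ is the cosine basis, $(\tilde h_i)$ are orthonormal cosines with mean zero, and $c_i>0$ decreases fast enough for $f_\circ$ to be smooth. Then $K_\circ$ is one-to-one.

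For $\delta\ne0$, the null space of $K_\delta=K+\delta K_\circ$ lies in the finite-dimensional space $K_\circ^{-1}\mathcal R(K)$. On this space, the determinant of $K_\delta^*K_\delta$, compressed to it, is a nonzero polynomial in $\delta$. Hence $K_\delta$ is one-to-one for all but finitely many $\delta$.

Apply the construction of Step 1 to $f+\delta f_\circ$ and $\varphi_\delta=(K_\delta^*K_\delta)^{\beta/2}\psi$, with the same $v$. For small $\delta$, the new model belongs to the same class as the original one. As $\delta\to0$ with $n$ fixed, $\varphi_\delta\to\varphi$ in $L_2$, and the law of the sample converges in total variation. We may restrict attention to estimators with norm at most $C^{\beta+1}$, and their risks converge as well. All the lower bounds therefore remain valid on the subclass of complete models.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BF}]
Since $d\le d_*\le b$,
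\[
\frac1{\gamma_1}\le1+\frac{1+b}\beta,\qquad \frac1{\gamma_2}\le\frac12+\frac{1+b}\beta .
\]
Both bounds are smaller than the first entry of \eqref{eq:gBF}. Also, $1/\gamma_3$ and $1/\gamma_4$ are at most $(1+a+b)/(\beta\wedge1)$. This is smaller than the second entry, because $1/(\beta\wedge1)<1+1/\beta$.
\end{proof}

\end{document}
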